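# Feedback arc set problem and minimum recurrent configuration problem on Eulerian digraphs of bounded genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot and Pham showed that the minimum feedback arc set problem and the minimum recurrent configuration problem of the Chip-firing game are NP-hard on Eulerian digraphs. They observed that the planar case is polynomial and asked for further tractable classes. We solve both problems exactly, in randomized polynomial time, on the Eulerian digraphs that embed in any fixed surface, orientable or not. For $n$ arcs and Euler genus $g$ the running time is $n^{O(g+1)}$. The Lucchesi–Younger equality, on which the planar case rests, already fails on the torus. We replace it by a decomposition of an optimal solution into few disks and annuli, a determinant that detects acyclicity on such pieces, and a Pfaffian that sums over all decompositions.

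**Keywords.** Feedback arc set, Eulerian digraph, Chip-firing game, recurrent configuration, graphs on surfaces, Pfaffian, complexity.

## 1 Introduction

For a digraph $G$, let $\tau(G)$ be the least number of arcs that meet every directed cycle. Computing $\tau(G)$ is the *minimum feedback arc set* (MINFAS) problem, which is NP-hard [Kar72]. For planar digraphs, Lucchesi and Younger [LY78] proved that $\tau(G)$ equals the maximum number of arc-disjoint directed cycles, and $\tau(G)$ can be computed in polynomial time [Fra81]. The algorithm extends to digraphs without a $K_{3,3}$ minor [BFM94]. Seymour [Sey96] extended the equality to linklessly embeddable Eulerian digraphs.

On Eulerian digraphs, $\tau(G)$ is also a basic invariant of the Chip-firing game. Perrot and Pham [PP15] proved that the least number of chips in a recurrent configuration with sink $s$ is $\tau(G)-\deg^+(s)$. Computing this number is the *minimum recurrent configuration* (MINREC) problem. They showed that both problems are NP-hard on Eulerian digraphs, pointed out the planar case, and asked for other classes of Eulerian digraphs on which the problems are polynomial.

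We show that both problems can be solved in randomized polynomial time on Eulerian digraphs of bounded genus. As far as we know, this is new even for the torus and the projective plane.

Packing cycles does not give the answer there. Orient a perfect matching of $K_{3,3}$ from left to right and the other edges from right to left. This digraph has $\tau=2$ and no two arc-disjoint cycles. The construction of [PP15, Lemma 4] makes it Eulerian by adding an apex of out-degree 3. The result lies in a subdivision of $K_7$, so it is toroidal. It has $\tau=5$ and at most four arc-disjoint cycles.

Our method is algebraic and borrows several ideas.

- Kenyon [Ken14] used $SL_2$ connections to record the topology of the loops formed by two dimer covers. The independence of the resulting trace functions is proved by Fock and Goncharov [FG06].
- Our test for acyclicity is a form of the Dilworth truncation, as represented by Lovász [Lov77] and Whiteley [Whi89].
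- Optimizing by evaluating Pfaffians at random goes back to Lovász [Lov79].
- For disjoint paths, Schrijver [Sch94] enumerated topological types, and Björklund and Husfeldt [BH19] used cancellation modulo powers of two.

We prove the versions that we need.

The proof occupies two sections. Section 2 cuts an optimal solution into $O(g)$ disks and annuli and constructs the test for acyclicity. Section 3 sums this test over all ways of cutting, and shows that the optimal solutions do not cancel.

## 2 Acyclic orientations on a surface

Throughout, $G$ is an Eulerian digraph with $n$ arcs, parallel arcs being allowed. It is embedded in a closed connected surface $\Sigma$ of Euler genus $g$, so $\chi(\Sigma)=2-g$. Adding two handles if necessary, we assume $g\ge3$. Subdividing arcs does not change $\tau=\tau(G)$. We may therefore assume that $G$ is an oriented subgraph of a simplicial triangulation $T$ of $\Sigma$, of polynomial size. Let $V$ be the vertex set of $T$.

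The *cost* of an orientation of $T$ is the number of arcs of $G$ that it reverses. Then $\tau$ is the minimum cost of an acyclic orientation, and an acyclic orientation of cost $\tau$ is called *optimal*. The following observation underlies the cut-stretch operation of [PP15].

**Lemma 1.** *Reversing a directed cut of an acyclic orientation preserves acyclicity and cost.*

*Proof.* No directed cycle crosses a directed cut. Since $G$ is Eulerian, equally many of its arcs cross the cut in each direction. ∎

### 2.1 Walls

The dual graph $T^*$ is cubic, and we identify its edges with those of $T$. For $X\subseteq V$, let $N(X)$ be the union of the closed faces of $T^*$ that correspond to $X$. It is a subsurface of $\Sigma$, and it deformation retracts onto the induced subcomplex $T[X]$.

**Definition 1.** Partition $V$ into *parts* $X$ such that each $N(X)$ is a disk or an annulus. Orient the edges between different parts so that contracting the parts gives an acyclic digraph. The resulting set $K$ of oriented edges is a *wall*.

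An orientation that extends a wall is acyclic if and only if it is acyclic on each $T[X]$. In $T^*$, a wall has degrees 0, 2 and 3. Its triangles of degree 3 are its *branch triangles*. They divide the wall into paths and cycles, its *segments*.

Here is the main result of this subsection.

**Theorem 1.** *Some optimal orientation extends a wall with $O(g)$ parts, branch triangles and segments.*

*Proof.* Among the walls extended by optimal orientations, take one with the fewest parts. List the parts in a topological order. By Lemma 1, we may move the first part to the end of the list, so we regard the list as cyclic. For a part $X$, let $X^+$ and $X^-$ be the nearest parts after and before $X$ that are adjacent to $X$.

For $X'\in\{X^+,X^-\}$, let $U(X,X')$ be the union of $N(X\cup X')$ with those components of its complement that are disks. We can rotate the list and move $X$ past non-adjacent parts until $X$ and $X'$ are consecutive. The parts in the added disks have no neighbours outside $U(X,X')$. Merging all parts in $U(X,X')$ therefore keeps the contracted digraph acyclic. By minimality,

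$$U(X,X')\text{ is neither a disk nor an annulus.}\tag{1}$$

*Annular parts.* No annular part has a contractible core, since we could merge it with the disk that it encloses. Suppose that three annular parts have isotopic cores. They lie in an annulus $W$, two of them at its ends and the third, $X$, in between. All neighbours of $X$ lie in $W$, so $U(X,X^+)$ is an annulus, contrary to (1). Disjoint non-contractible simple closed curves fall into $O(g)$ isotopy classes. Hence there are $O(g)$ annular parts.

*Disjoint pairs.* Take a maximal family of disjoint pairs $\{X,X'\}$ with $X'\in\{X^+,X^-\}$. The corresponding surfaces $U(X,X')$ have disjoint interiors, because otherwise one pair would lie in a disk added to another, contrary to (1). Shrink them slightly to make them disjoint.

By (1), each is a Möbius band or has negative Euler characteristic. There are at most $g$ disjoint Möbius bands in $\Sigma$. No component of the complement of these surfaces is a disk, so at most $g-2$ have negative characteristic. Let $\mathcal Z$ consist of the parts in the family and all annular parts. Then $|\mathcal Z|=O(g)$.

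*The other parts.* Let $X\notin\mathcal Z$. It is a disk, and $X^+,X^-\in\mathcal Z$ by maximality. If $X^+=X^-$, then $X$ has a single neighbour and caps one of its boundary circles, contrary to (1). So $X^+\ne X^-$.

Fix a spanning tree in each part. Some two edges between $X$ and $X^+$ form a non-contractible cycle with these trees. Otherwise the image of $\pi_1(U(X,X^+))$ in $\pi_1(\Sigma)$ would be that of $\pi_1(N(X^+))$, which is generated by one orientation-preserving element. A subsurface with no complementary disk is $\pi_1$-injective, so $U(X,X^+)$ would be a disk or an annulus.

For each of the $a$ parts $X\notin\mathcal Z$, keep these two edges and one edge to $X^-$. Contracting the trees gives a bipartite graph in $\Sigma$ with $3a$ edges and at most $a+|\mathcal Z|$ vertices. Every face that is a disk has length at least 4. Euler's formula gives

$$2-g\le a+|\mathcal Z|-3a+\tfrac32a,$$

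so $a=O(g)$.

Finally, if there are $b$ branch triangles, then $\sum_X\chi(N(X))=\chi(\Sigma)+b/2$. Hence $b=O(g)$. There are $3b/2$ segments that are paths, and every other segment is a boundary circle of a part. ∎

### 2.2 A determinant that detects acyclicity

Give each triangle $f$ a reference orientation, and call an oriented edge *positive* for $f$ if it follows that orientation. Suppose that an orientation $O$ is acyclic on $f$. Then $f$ has a *bottom*, a *middle* and a *top* vertex, with edges directed upwards. The *long edge* $\ell(O,f)$ joins the bottom to the top. The *type* of $f$, either 1 or 2, is its number of positive edges. The long edge is the one whose sign differs from the other two. This gives the following rule.

> **(R)** Two orientations of the same type on $f$ either agree on $f$ or differ on exactly two edges. These are their two long edges, and in each orientation they both enter or both leave their common vertex. Conversely, reversing two such edges preserves the type.

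From now on all algebra is in **characteristic 2**. Take a variable $s_v$ for each vertex, and put $s_{uv}=s_u+s_v$. Both $\sum s_e$ and $\sum s_e^2$ vanish on every cycle.

Fix a part $X$ of a wall. A *side* is a pair formed by an edge and a triangle containing it. It is a *boundary side* of $X$ if the edge belongs to $T[X]$ and the triangle does not. The boundary sides along a boundary circle of $N(X)$ form a closed walk. Attach a new face, a *cap*, along each of these walks. This gives a sphere.

Orient this sphere, and in this subsection take signs and types with respect to it. Every edge of $T[X]$ is then positive on exactly one of its two sides. Call the caps $L$ and $R$ if $X$ is an annulus, and call the single cap $R$ if $X$ is a disk.

**Definition 2.** Let $O$ be an orientation of $T[X]$ with no cyclic triangle. Put

$$w_X(O)=\prod_{f\in T[X]}s_{\ell(O,f)}.$$

In the sums below, $O'$ is an orientation of $T[X]$ with the same types as $O$.

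- If $X$ is a disk, let $\Delta_X(O)=\sum w_X(O')$, where $O'$ agrees with $O$ on all boundary sides.
- If $X$ is an annulus, let $\Delta_X(O)=\sum s_es_{e'}\,w_X(O')$, where $O'$ differs from $O$ on exactly two boundary sides: a side $e$ of $L$ that is positive in $O$, and a side $e'$ of $R$ that is negative in $O$.

The polynomial $\Delta_X(O)$ depends only on the types of $O$ and its signs on the boundary sides. For example, if $T[X]$ is just a cycle, then $\Delta_X(O)$ is the sum of $s_e^2$ over the edges that run in one direction. It vanishes exactly when the cycle is directed. We now prove this in general.

If $X$ is an annulus and $L$ has no positive side, or $R$ has no negative side, then $\Delta_X(O)=0$ and $O$ has a directed cycle. A one-vertex part has $\Delta_X=1$. We set these cases aside.

To each face $c$ of the sphere we attach a space $U_c$ of vectors indexed by its sides. Write $s$ for the vector $(s_e)$, and $P_c$ for the span of the unit vectors of the positive sides.

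| Face $c$ | $U_c$ |
|---|---|
| triangle of type 1 | $\operatorname{span}(s)$ |
| triangle of type 2 | $\operatorname{span}(s,\mathbf 1)=s^\perp$ |
| cap $R$ of a disk | $P_R$ |
| cap $L$ of an annulus | $P_L\cap s^\perp$ |
| cap $R$ of an annulus | $P_R+\operatorname{span}(s)$ |

The dimension of $U_c$ is the number of positive sides of $c$, except that in an annulus it is one less for $L$ and one more for $R$. Let $\Theta$ map $\bigoplus_cU_c$ to the vectors indexed by the edges of $T[X]$, by adding the entries on the two sides of each edge. Its matrix is square.

Expand $\det\Theta$ by assigning each edge to one of its sides. For a triangle, the maximal minor on a set of positive sides is the variable of the long edge. For type 2 this uses $s_e+s_{e'}=s_{e''}$. For $L$, the nonzero minors omit one positive side $e$, and equal $s_e$ after scaling the basis. For the cap $R$ of an annulus, they add one negative side $e'$ and equal $s_{e'}$. Thus $\det\Theta=\Delta_X(O)$.

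**Lemma 2.** *If $O$ has a directed cycle in $T[X]$, then $\Delta_X(O)=0$.*

*Proof.* A directed cycle $\Gamma$ divides the sphere into a region $I$, for which its edges are positive, and a region $J$. Let $E_I$ and $E_J$ be the sets of edges strictly inside these regions. Let $H$ be the space of vectors supported on $E_I\cup\Gamma$ and orthogonal to $s$. Its dimension is $|E_I|+|\Gamma|-1$. There are four cases.

1. *$I$ contains no cap.* Its spaces have total dimension $|E_I|+|\Gamma|$ and map into $H$.
2. *$J$ contains no cap.* The rows $E_J$ are supported on the $|E_J|$ columns of $J$. This square block is singular, because it kills the vector that equals $s$ on every face of $J$.
3. *$L\subseteq J$ and $R\subseteq I$.* The rows $E_J$ are supported on $|E_J|-1$ columns.
4. *$L\subseteq I$ and $R\subseteq J$.* The spaces of $I$ map into $H$ and have total dimension $\dim H$. The vector that equals $s$ on every face of $J$ maps to $s|_\Gamma$, which also lies in $H$.

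In each case $\Theta$ is singular. ∎

An *inner sink* is a vertex that has all its neighbours in $X$ and all its edges directed towards it. Reversing these edges preserves types, boundary signs, acyclicity and cost. Repeating this operation removes all inner sinks. Indeed, between two reversals at a vertex there is one at each of its neighbours, and there is none at a vertex with a neighbour outside $X$.

**Lemma 3.** *If $O$ is acyclic on $T[X]$, then $\Delta_X(O)\ne0$.*

*Proof.* We may assume that $O$ has no inner sink. Triangulate each cap by a new vertex, its *apex*, and direct the new edges towards the apex. Every vertex of $X$ now has an outgoing edge. A new triangle has type 2 exactly when its side on the cap is positive.

Number $X$ in a topological order and substitute $s_v=\xi^i$ for the $i$-th vertex. We work over $\mathbb F_2(\xi)$, with its usual degree. Put $t_v=s_v^2$. Let $\omega$ be orthogonal to the image of $\Theta$. We show that $\omega=0$.

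The values $s_e\omega_e$ sum to zero around each triangle of $T[X]$. For an annulus they also sum to zero around $R$. So there is a function $y$ on $X$ with $s_{uv}\omega_{uv}=y_u+y_v$. The remaining orthogonality conditions say that each triangle $f$ of type 2, old or new, has a *slope* $\lambda_f$ such that

$$y_u+y_v=\lambda_f(t_u+t_v)\quad\text{for every edge $uv$ of $f$ in }T[X].\tag{2}$$

The slope is $0$ in $R$, and it has a common value $\lambda_L$ in $L$.

Call an edge *low* if it joins the bottom and the middle of a triangle of type 2. Around a vertex $v\in X$, consider a maximal run of consecutive incoming edges. Their tails form a path. The two triangles at the ends of the run have middle $v$ and different types, so the run contains a low edge. By induction along the order, the low edges connect each component of each initial segment of $X$. In particular, they connect $X$. If all slopes vanish, then $y$ is constant and $\omega=0$.

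Otherwise let $d$ be the largest degree of a slope, and write $\lambda\approx\lambda'$ if $\deg(\lambda+\lambda')<d$. Suppose that triangles $f,h$ of type 2 contain edges $av,bv$ of $T[X]$, where $a$ and $b$ are joined by a path of vertices earlier than $v$. We may take this path to consist of low edges, so $\deg(y_a+y_b)<d+\deg t_v$. By (2),

$$(\lambda_f+\lambda_h)t_v=y_a+y_b+\lambda_ft_a+\lambda_ht_b,\qquad\text{hence}\quad\lambda_f\approx\lambda_h.\tag{3}$$

If $f$ has type 2 and top $v\in X$, apply (3) with the triangle $h$ of type 2 at the end of the same run. Its top is an out-neighbour of $v$. Continuing, we obtain a directed path from the top of $f$ to an apex, and $\lambda_f$ is $\approx$ the slope of that cap. For a disk this gives $\lambda_f\approx0$ for all $f$, contrary to the choice of $d$.

For an annulus, the triangulated sphere has $2|X|$ triangles and $3|X|$ edges. Thus $|X|$ triangles have type 2. Their low edges are distinct, since each is positive for its triangle. So the low edges contain a cycle $\Gamma$.

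Let $v$ be the last vertex of $\Gamma$, and let $f,h$ be the triangles whose low edges enter $v$ along $\Gamma$. Then $\lambda_f\approx\lambda_h$ by (3). The two edges run in opposite directions along $\Gamma$, so $f$ and $h$ lie on opposite sides of it. The directed paths from their tops use only vertices later than $v$. They avoid $\Gamma$, and hence reach different apices. Therefore $\lambda_L\approx0$, and again every slope is $\approx0$, a contradiction. ∎

We also need a way to single out one orientation among those with the same types.

**Lemma 4.** *Let $O$ be acyclic on $T[X]$ with no inner sink, and put $\mu=\prod_{f\in T[X]}s_{\operatorname{top}(f)}$. Among the orientations $O'$ with the same types and boundary signs, the monomial $\mu$ occurs in $w_X(O')$ only for $O'=O$, where its coefficient is 1.*

*Proof.* A monomial of $w_X(O')$ chooses one end of each long edge. Comparing sums of positions in a topological order of $O$, we see that it equals $\mu$ only if it chooses $\operatorname{top}(f)$ in every $f$.

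Suppose that this is possible for some $O'\ne O$. By (R), the edges where $O$ and $O'$ differ form disjoint cycles of $T^*$. Two consecutive edges of such a cycle are the two long edges of a triangle, so in $O$ they both enter its top. Thus all edges of the cycle have the same head, which is an inner sink. ∎

## 3 A polynomial algorithm on surfaces

There are exponentially many walls, even with few segments. We will see a wall as part of the difference between two orientations, and sum over all such differences at once.

### 3.1 Pairs of orientations

Fix a set $M$ of $m\ge1$ triangles and two orientations $o,o'$ of their edges. A *pair* consists of orientations $O,O'$ of $T$ that extend $o,o'$ and have the same type, 1 or 2, on each triangle outside $M$.

Let $S$ be $\Sigma$ with a small open disk removed from the centre of each triangle of $M$. Divide each new boundary circle into three intervals, called *ports*, one for each incident edge of $T^*$. By (R), the edges on which a pair differs form disjoint closed curves and paths in $S$. The paths end in distinct ports. All isotopies below keep their ends in these ports.

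Let $\mathcal A$ be a property of systems of paths that is invariant under isotopy and can be tested in polynomial time on a drawing. Take a variable $x_f$ for each triangle, and put

$$P(Y)=\sum_{(O,O')}Y^{\operatorname{cost}(O)}\prod_{f\notin M}x_f^{\operatorname{type}(f)-1}s_{\ell(O,f)}s_{\ell(O',f)},$$

where the sum is over the pairs whose paths satisfy $\mathcal A$.

**Proposition 1.** *Given values of the $s_v$ and $x_f$ in a field of characteristic 2 and of sufficiently large polynomial size, $P(Y)$ can be computed in time $n^{O(g+m)}$.*

*Proof.* **Step 1: states.** A *state* $\eta$ orients some edges of $T$ and leaves the others *free*, subject to two conditions.

- An edge of a triangle in $M$ is free if $o$ and $o'$ differ on it, and follows $o$ otherwise.
- A triangle outside $M$ either has no free edge and is acyclic, or has exactly two free edges.

A triangle with two free edges is given type 2 if its third edge is positive, and type 1 otherwise. Give a triangle $f\notin M$ the weight $x_f^{\operatorname{type}(f)-1}s_es_{e'}$, where $e,e'$ are its free edges, or are both its long edge if it has none. Give an arc of $G$ the weight $q^2$, $q$ or $1$ according as it is reversed, free or respected. Let $W(\eta)$ be the product of all these weights.

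A pair determines a state, in which the edges where it differs are free. To recover the pair we choose, for each curve of free edges, the direction in which $O$ crosses it. On a path this choice is imposed by $o$ at both ends. On a closed curve there are two choices if it is two-sided, and none otherwise.

For a curve with such a direction, let $\varphi$ be the number of arcs of $G$ that cross against the direction minus the number that cross with it. Then

$$P(q^2)=\sum_\eta W(\eta)F(\eta),\qquad F(\eta)=\prod_{\text{paths}}q^{\varphi}\prod_{\text{closed curves}}(q^{\varphi}+q^{-\varphi}).\tag{4}$$

Here we put $F(\eta)=0$ if the directions cannot be chosen or if $\mathcal A$ fails.

Since $G$ is Eulerian, it is a 1-cycle in the interior of $S$, and $\varphi$ is an algebraic intersection number with it. So $F$ depends only on the isotopy class of the curves. If one of them is closed and contractible in $S$, its factor is $1+1=0$.

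**Step 2: separating the isotopy classes.** Cut $S$ into a polygon along $O(g+m)$ paths that end at endpoints of ports, and triangulate the polygon. This divides $S$ into triangular *cells*, whose sides are ports and $O(g+m)$ *diagonals*. The usual tree–cotree construction does this in polynomial time, with polynomially many crossings with $T^*$.

A system of disjoint curves is *normal* if each of its pieces in a cell joins two different sides. A system with no contractible closed curve becomes normal after we push innermost returning pieces across diagonals. Given the ports that it uses, a normal system $\nu$ is determined by its vector $\mathbf n(\nu)$ of crossing numbers with the diagonals. Only $n^{O(g+m)}$ normal systems arise from states.

On two-dimensional vectors use the $SL_2$-invariant form $\langle a,b\rangle=a_1b_2+a_2b_1$. In each cell, label the three sides by $(1,0)$, $(0,1)$ and $(1,1)$. Distinct labels have pairing 1. For a diagonal with labels $v,v'$ on its two sides, choose labels $u\ne v$ and $u'\ne v'$, and a new variable $z$. Attach to one direction of crossing the matrix

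$$b\longmapsto z\langle v',b\rangle v+z^{-1}\langle u',b\rangle u,$$

and to the other direction its inverse. The determinant is 1, and the inverse has the same form with the two sides exchanged.

The *value* of a closed curve is the trace of the product $\rho$ of the matrices along it. The value of a path is $\langle v,\rho v'\rangle$, where $v,v'$ now label its two ports. Write $[\eta]$ for the product of the values of the curves of $\eta$. It is invariant under isotopy. It vanishes if there is a contractible closed curve, since the identity has trace 0.

For a normal system, choosing the $z$-term at every crossing gives a product of pairings of distinct labels. Thus $[\nu]$ is $z^{\mathbf n(\nu)}$ plus terms of smaller total degree. Grouping states by their normal systems, we have

$$\sum_\eta W(\eta)[\eta]=\sum_\nu c_\nu[\nu],\qquad P(q^2)=\sum_\nu c_\nu F(\nu).\tag{5}$$

From the Laurent polynomial on the left we recover the $c_\nu$ in order of decreasing total degree. It remains to compute that polynomial.

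**Step 3: a Pfaffian.** For each side take a vector $\psi=(\psi^1,\psi^2)$ of generators of an exterior algebra. This algebra is commutative in characteristic 2. Put $Q(\psi)=\psi^1\psi^2$. Then

$$Q(\psi+\psi')=Q(\psi)+Q(\psi')+\langle\psi,\psi'\rangle,\qquad Q(\rho\psi)=Q(\psi)\quad(\rho\in SL_2).$$

To a triangle $f\notin M$, with sides $1,2,3$, attach the factor $Q(\sum s_i\psi_i)\,(1+x_fQ(\sum\psi_i))$. With $\{i,j,k\}=\{1,2,3\}$, it expands as

$$\sum_i\Big(s_i^2Q(\psi_i)+s_js_k\langle\psi_j,\psi_k\rangle\Big)+x_f\sum_i\Big(s_i^2Q(\psi_j)Q(\psi_k)+s_js_kQ(\psi_i)\langle\psi_j,\psi_k\rangle\Big).$$

These terms are exactly the states of $f$ with their weights, if degrees 0, 1 and 2 on a side mean negative, free and positive. To a side of a triangle in $M$ attach $1$, $\langle v,\psi\rangle$ or $Q(\psi)$ by the same convention, where $v$ labels the port.

Now take an edge, with sides $\psi,\psi'$. Put $\theta=\rho\psi'$, where $\rho$ is the product of the matrices along the dual edge. To its two orientations assign numbers $\alpha,\beta$, equal to $q$ if the orientation reverses an arc of $G$ and to 1 otherwise. If each orientation is positive for exactly one of the two triangles, attach

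$$Q(\alpha\psi+\beta\theta)=\alpha^2Q(\psi)+\alpha\beta\langle\psi,\theta\rangle+\beta^2Q(\psi'),$$

where $\alpha$ belongs to the orientation that is negative on the side $\psi$. Otherwise attach

$$(\alpha+\beta\psi^1\theta^2)(\alpha+\beta\psi^2\theta^1)=\alpha^2+\alpha\beta\langle\psi,\theta\rangle+\beta^2Q(\psi)Q(\psi'),$$

where $\alpha$ belongs to the orientation that is positive on both sides.

Multiply all factors and take the coefficient of the product of all generators. Each side must have total degree 2, so the contributing terms are the states. The coefficient of $Q(\psi)$ in $\langle a,\psi\rangle\langle\psi,b\rangle$ is $\langle a,b\rangle$, and in $\langle\psi,\rho\psi\rangle$ it is $\operatorname{tr}\rho$. Hence a state contributes $W(\eta)[\eta]$.

Up to a scalar, our product consists of linear forms and factors $1+l_jl_j'$ with $l_j,l_j'$ linear. Let the linear forms be the columns of a matrix $C$, and put $A=\sum_j(l_jl_j'^{\mathsf T}+l_j'l_j^{\mathsf T})$. By the expansion of a Pfaffian in minors, the coefficient is

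$$\operatorname{Pf}\begin{pmatrix}A&C\\C^{\mathsf T}&0\end{pmatrix},$$

understood as 0 if the order is odd. This is the unique square root of the determinant. We can therefore evaluate the left side of (5) in polynomial time. It has $O(g+m)$ variables and polynomial degrees, so interpolation completes the proof. ∎

### 3.2 Summing over walls

Fix cycles $C_1,\dots,C_g$ of $T$ that form a basis of $H_1(\Sigma;\mathbb Z_2)$. Also fix numberings of the edges and triangles.

**Definition 3.** A *signature* $\sigma$ consists of a set $B$ of triangles, a set of oriented edges called *anchors*, an integer $k$, and a vector $\pi\in\mathbb Z_2^g$. A wall $K$ has signature $\sigma$ if:

- its set of branch triangles is $B$;
- it contains all anchors, and each of its segments contains an anchor;
- it has $k$ annular parts;
- $|K\cap C_i|\equiv\pi_i\pmod2$ for all $i$.

We consider only signatures in which $|B|$, $k$ and the number of anchors obey the bounds of Theorem 1. There are $n^{O(g)}$ of them.

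The anchors settle the choices in Definition 2. For an annular part, take the first anchor on its boundary, and let $L$ cap the circle containing it. Orient the part to agree there with the reference orientation of the first triangle containing that anchor.

For a wall $K$, let $u(K)$ be the product of $s_es_{e'}$ over its triangles of degree 2, where $e,e'$ are the two edges in $K$. Let $x^O$ be the product of $x_f$ over the triangles of type 2, for the fixed reference orientations. Define

$$Z_\sigma=\sum_K\sum_O Y^{\operatorname{cost}(O)}\,x^O\,u(K)\prod_Xw_X(O)\Delta_X(O).$$

Here $K$ ranges over the walls of signature $\sigma$, $O$ over the extensions of $K$ with no cyclic triangle, and $X$ over the parts of $K$. By Lemma 2, only acyclic orientations contribute. In particular,

$$Z_\sigma\text{ has no term of degree less than $\tau$ in }Y.\tag{6}$$

Expand all factors $\Delta_X$, and extend the resulting orientations $O'$ to $T$ by reversing $K$. Then $Z_\sigma$ is a sum over triples $(K,O,O')$. Call a triangle *special* if it carries one of the $2k$ reversed boundary sides. Two facts follow from (R).

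- The weight of a triple is $Y^{\operatorname{cost}(O)}x^O$ times a product over the triangles outside $B$. A special triangle contributes the product of its three edge variables. Any other triangle has the same type in $O$ and $O'$, and contributes $s_{\ell(O,f)}s_{\ell(O',f)}$.
- The set $D$ of edges on which $O$ and $O'$ differ consists of $K$, one *crossing path* between the two boundary circles of each annular part, and cycles of $T^*$ that share no triangle with these.

**Lemma 5.** *Given values of the $s_v$ and $x_f$ as in Proposition 1, $Z_\sigma$ can be computed in time $n^{O(g)}$.*

*Proof.* Enumerate the $2k$ reversed boundary sides. Let $M$ consist of their triangles, the triangles of $B$, and the triangles containing anchors. Enumerate the restrictions $o,o'$ of $O,O'$ to $M$, subject to the following local conditions:

- $o$ contains the anchors and has no cyclic triangle in $M$;
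- $o'$ differs from $o$ on all three edges of each branch or special triangle;
- on the other triangles of $M$, $o'$ differs from $o$ on two edges and has the same type.

There are $n^{O(g)}$ choices. Each fixes the factors contributed by $M$.

Call the ports of the chosen sides special. Let $\mathcal A$ be the following property. Special ports are joined only to special ports. The other paths, extended to the centres of the triangles of $M$ and crossed as prescribed by $o$, form a wall of signature $\sigma$. The chosen sides lie on its annular parts, with the positions and signs required by Definition 2.

To test this on a drawing, we find the complementary regions, their topological types and orientations, the digraph between them, and the parities of the crossings with the $C_i$. These data are invariant under isotopy and computable in polynomial time.

The triples consistent with our choices correspond bijectively to the pairs satisfying $\mathcal A$. We apply Proposition 1 and add the results. ∎

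Different walls could cancel in $Z_\sigma$. The next lemma shows that they do not erase the optimum.

**Lemma 6.** *For some signature $\sigma$, the coefficient of $Y^\tau$ in $Z_\sigma$ is a nonzero polynomial.*

*Proof.* Take an optimal orientation $O_0$ and a wall $K_0$ from Theorem 1. We may assume that $O_0$ has no inner sink. Choose one anchor in each segment of $K_0$, and let $\sigma$ be the resulting signature. We examine the coefficient of $x^{O_0}$ in $Z_\sigma$.

For each part $X$ of $K_0$ take a new variable $r_X$, and substitute

$$s_v\mapsto r_X+\varepsilon s_v\qquad(v\in X).$$

An edge variable then has order 0 in $\varepsilon$ if the edge is in $K_0$, and order 1 otherwise. Each triangle outside $B$ has zero or two edges in $K_0$. Let $p$ be the number that have none.

Every triple has order at least $2p+2k$. Equality holds exactly when, in each non-special triangle with two edges in $K_0$, both long edges belong to $K_0$. All triples with $K=K_0$ have this property.

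Conversely, take a triple with equality. We claim that $K=K_0$. The anchors belong to $D$. If one of the two $K_0$-edges of a triangle outside $B$ belongs to $D$, then so does the other. This is clear for special triangles, and follows from (R) and the equality condition for the others. So $K_0\subseteq D$. Each segment of $K_0$ contains an anchor, so $K_0$ lies in the union of $K$ and the crossing paths.

Suppose that $K_0$ uses an edge of the crossing path of an annular part $X'$ of $K$. Since $K_0$ has no triangle of degree 1, it uses the whole path. A cycle of $T[X']$ going once around the annulus then meets $K_0$ in an odd number of edges and misses $K$.

However, $K$ and $K_0$ have the same signature. Their symmetric difference meets every triangle and every $C_i$ in an even number of edges, so it meets every cycle of $T$ evenly. This contradiction gives $K_0\subseteq K$. The branch triangles are the same, and every segment of $K$ contains an anchor. Hence $K=K_0$, with the same orientation.

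For $K=K_0$, the types of the triangles of degree 2 determine the signs of all boundary sides. So the coefficient of $x^{O_0}\varepsilon^{2p+2k}$ is a nonzero polynomial in the $r_X$ times

$$Y^{\operatorname{cost}(K_0)}\prod_X\Big(\Delta_X(O_0)\sum_OY^{\operatorname{cost}(O)}w_X(O)\Big).$$

In each inner sum, $O$ ranges over the orientations of $T[X]$ with the types and boundary signs of $O_0$. Costs are counted on the edges concerned.

By Lemma 3, $\Delta_X(O_0)\ne0$. By Lemma 4, the inner sum has a nonzero term whose degree in $Y$ is the cost of $O_0$ on $T[X]$. The product is therefore nonzero, and its lowest degree in $Y$ is at most $\tau$. By (6), that degree is $\tau$. ∎

### 3.3 The MINFAS and MINREC problems

We can now solve the following problem.

> **Eulerian MINFAS problem on a surface**
>
> **Input:** An Eulerian digraph $G$ with $n$ arcs, embedded in a surface of Euler genus $g$.
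>
> **Output:** $\tau(G)$ and a feedback arc set of that size.

For fixed $g$ the embedding need not be given, since it can be found in linear time [Moh99]. In the statements below, $g\ge0$ is again arbitrary.

**Theorem 2.** *There is a randomized algorithm that solves the Eulerian MINFAS problem on a surface in time $n^{O(g+1)}$, with probability at least $1-2^{-n}$. The number that it returns is never less than $\tau(G)$.*

*Proof.* Choose the $s_v$ and $x_f$ uniformly in a field of characteristic 2 and of sufficiently large polynomial size. Compute every $Z_\sigma$ by Lemma 5. Return the least exponent of $Y$ that occurs, or $n$ if none does.

By (6), the answer is at least $\tau$. The nonzero coefficient in Lemma 6 has degree at most four times the number of triangles. By the Schwartz–Zippel lemma, it survives the substitution with probability at least $1/2$. We repeat and keep the least answer.

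To find an optimal orientation, direct each $C_i$ and introduce a variable $Y_i$ that counts its reversed edges. Proposition 1 extends to these additional variables without change, because each $C_i$ is Eulerian. Choose a signature and a monomial $Y^\tau\prod Y_i^{h_i}$ with nonzero coefficient. Go through the $x_f$, setting each to zero if the coefficient remains nonzero. We test this by repeated random evaluation. The coefficient is multilinear in the $x_f$, so a single monomial in them survives.

We now know the types and the numbers $h_i$ of some optimal orientation $O$. The triangles and the $C_i$ span the cycle space of $T$ over $\mathbb Z_2$, hence over $\mathbb Q$. So for every cycle we know the number of forward edges of $O$ minus the number of backward edges. Any orientation with the same differences is acyclic and has the same cost.

To find one, assign the value 1 to the edges of an arbitrarily oriented spanning tree. Extend this to the antisymmetric edge function $\omega$ with the required sums along cycles. Viewing $O$ as a function with values $\pm1$, the difference $O-\omega$ is twice the coboundary of an integer potential. Thus $\omega$ has odd values, and the system

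$$|\omega(uv)+2p(v)-2p(u)|\le1\qquad(uv\in T)$$

has an integer solution $p$. It is a system of difference constraints, which we solve by shortest paths. The values $\omega(uv)+2p(v)-2p(u)$ define an optimal orientation. The arcs that it reverses form a minimum feedback arc set. ∎

**Theorem 3.** *For every fixed $g$, the following numbers can be computed in randomized polynomial time.*

1. *The minimum number of chips in a recurrent configuration, and in a non-terminating sinkless configuration, of a connected Eulerian digraph that has Euler genus at most $g$ after pairs of opposite arcs are deleted.*
2. *The number $\tau(G)$ for any digraph of Euler genus at most $g$ with a bounded number of vertices whose in-degree and out-degree differ.*

*Proof.* Every vertex order reverses exactly one of two opposite arcs, so deleting both lowers $\tau$ by one. The first number in (1) is $\tau(G)-\deg^+(s)$, where $s$ is the sink [PP15, proof of Theorem 4]. The second is $\tau(G)$, by a theorem of Kiss and Tóthmérész [KT15]. Theorem 2 computes both.

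For (2), put $d=\sum_v\max(0,\deg^+(v)-\deg^-(v))$. By [PP15, Lemma 4], joining one new vertex to the unbalanced vertices by suitable paths of length two gives an Eulerian digraph $G'$ with $\tau(G')=\tau(G)+d$. One handle for each unbalanced vertex suffices to embed $G'$. ∎

The class in part (1) contains all undirected graphs and all Eulerian digraphs on the given surface. It is thus an intermediate class of the kind requested in [PP15].

## 4 Conclusion and perspectives

The MINFAS and MINREC problems on Eulerian digraphs remain tractable on every fixed surface, although the planar min–max relation is lost. Our algorithm is randomized, its exponent grows with the genus, and arc multiplicities must be written in unary. We do not know whether these restrictions can be removed.

We have not solved the problem for arbitrary digraphs on a surface. The Eulerian hypothesis is essential in two places: it lets us reverse cuts at no cost, and it makes the cost of reversing a curve invariant under isotopy. By the construction of [PP15], the general case would follow from Theorem 2 for Eulerian digraphs that have bounded genus after one vertex is deleted. For the sphere this is covered by Seymour's theorem. The projective plane and the torus are the first cases to consider.
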